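\documentclass[10pt,letterpaper]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,enumitem,float}
\usepackage[hidelinks]{hyperref}

\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}
\setlist[enumerate]{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Graphs of Genus Two Are Biplanar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest thickness of a graph on the double torus has been known to be two or three, and on the triple torus to be three or four. We determine both values. Every graph of genus two is the union of two planar graphs, and every graph of genus $g\ge2$ is the union of $g$ planar graphs. Since $K_9$ has genus three and thickness three, the least genus of a graph that is not biplanar is exactly three. The proof cuts a triangulation of the double torus along a shortest nonseparating cycle. Two edges joining a vertex to the same side of this cycle give a closed curve on the resulting torus, and we distinguish cases by the homology classes of these curves. In each case we construct the two planar graphs. No computation is used.
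\end{abstract}

\section{Introduction}\label{sec:introduction}

In 1962, Battle, Harary and Kodama proved that the complete graph $K_9$ is not the union of two planar graphs~\cite{BHK}. In 1963, Tutte gave another proof~\cite{TutteK9} and defined the \emph{thickness} $\theta(G)$ of a graph $G$ as the least number of planar graphs whose union is $G$~\cite{TutteThickness}. A graph of thickness at most two is \emph{biplanar}. The graph $K_9$ embeds on the sphere with three handles~\cite{Ringel}. Can a graph that is not biplanar be embedded with fewer handles?

Write $S_g$ for the orientable surface of genus $g$, and $\theta(S_g)$ for the largest thickness of a graph embeddable in it. In 1987, Asano proved that $\theta(S_1)=2$, and that a triangle-free graph of genus $g$ has thickness at most $g+1$~\cite{Asano}. Dean and Hutchinson showed that $\theta(S_g)\le6+\sqrt{2g-2}$ for $g\ge1$~\cite{DeanHutchinson}, which has the right order of growth. Xu and Zha obtained the bounds $\theta(S_g)\le3+\sqrt{2g-1}$ and $\theta(S_g)\le g+1$~\cite{XuZha}. For the two surfaces after the torus, these results leave
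\[
2\le\theta(S_2)\le3\qquad\text{and}\qquad 3\le\theta(S_3)\le4
\]
\cite[Corollary~3.2]{XuZha}, and to our knowledge neither value has been determined since.

Recognizing biplanar graphs is NP-hard~\cite{Mansfield}. J\"unger, Mutzel, Odenthal and Scharbrodt showed that graphs with no $K_5$ minor are biplanar~\cite{JMOS}. Biplanarity itself is not preserved under taking minors, since every graph has a biplanar subdivision. In this paper we show that genus at most two is another sufficient condition.

\begin{theorem}\label{thm:main}
Every graph embeddable in the double torus is the union of two planar graphs. Thus $\theta(S_2)=2$.
\end{theorem}

It follows that all graphs on $S_g$ are biplanar if and only if $g\le2$. Each further handle costs at most one more planar graph, so we also obtain the value for the triple torus.

\begin{theorem}\label{thm:higher}
For every $g\ge2$ we have $\theta(S_g)\le g$. In particular, $\theta(S_3)=3$.
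\end{theorem}

Deleting the edges that cross two suitable closed curves makes a graph on $S_2$ planar. The difficulty is that the deleted edges must form a planar graph as well, although the curves may pass the same vertices many times. Section~\ref{sec:preliminaries} gives the planarity lemmas we need. In Section~\ref{sec:cycle} we cut along a shortest nonseparating cycle $C$ and obtain a torus with two holes. Two edges from one vertex to the same hole form a closed curve, which we call a digon. If all digons are contractible, we enlarge one hole until it touches itself (Section~\ref{sec:none}). Otherwise $C$ has length at most four, and we consider a hole with a noncontractible digon. If its digons represent all three nonzero $\mathbb Z_2$-homology classes, the rest of the graph can be re-embedded in the plane without a second cut (Section~\ref{sec:three}). If they represent one or two, the second cut can be made at a single vertex (Section~\ref{sec:two}). Section~\ref{sec:completion} proves both theorems. Table~\ref{tab:cases} summarizes the cases.

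\begin{table}[H]
\centering
\begin{tabular}{@{}L{.17\linewidth}L{.27\linewidth}L{.16\linewidth}L{.30\linewidth}@{}}
\toprule
Nonzero classes of digons & Subcase & Settled by & One of the two planar graphs\\
\midrule
None & & Proposition~\ref{prop:none} & An enlarged hole and some edges at one vertex\\
\addlinespace
Three & & Proposition~\ref{prop:three} & A subgraph all of whose edges meet $C$\\
\addlinespace
One or two & Two vertices give the same class & Proposition~\ref{prop:same} & One side of $C$ and some edges at one vertex\\
& No two vertices give the same class & Proposition~\ref{prop:different} & One side of $C$ and some edges at one vertex\\
\bottomrule
\end{tabular}
\caption{The cases in the proof of Theorem~\ref{thm:main}.}
\label{tab:cases}
\end{table}

\section{Preliminaries and planarity lemmas}\label{sec:preliminaries}

For embedded graphs we refer to Mohar and Thomassen~\cite{MoharThomassen}. Graphs are finite and simple, except that contracting a face may create parallel edges. Every graph embedded in $S_g$ is a subgraph of a simple triangulation of $S_g$. To see this, add paths with new internal vertices until the embedding is cellular, and then triangulate each face using a ring of new vertices along its boundary and one new vertex at its center.

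All homology has coefficients in $\mathbb Z_2$. A simple closed curve is nonseparating exactly when its class is nonzero. On the torus this is the same as being noncontractible. The torus has three nonzero classes, and two of them have intersection number one exactly when they are distinct.

We use two elementary facts without further reference. Gluing two planar graphs along an edge gives a planar graph. Also, two vertices inside a disk cannot both be joined, without crossings, to the same three vertices on its boundary, since a third vertex outside the disk would give a plane $K_{3,3}$.

\begin{lemma}\label{lem:cut}
Let $H$ be embedded in $S_g$, and let $\Gamma$ be a nonseparating simple closed curve that meets $H$ only in one vertex $u$. If all edges of $H$ at $u$ leave on the same side of $\Gamma$, then $H$ embeds in $S_{g-1}$.
\end{lemma}
\begin{proof}
Push $\Gamma$ off $u$ to the other side, cut along it, and cap the two boundary circles with disks.
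\end{proof}

\subsection{Null subgraphs}

An embedded graph is \emph{null} if it is connected and each of its cycles has class zero.

\begin{lemma}\label{lem:null}
Let $K$ be a connected graph embedded in $S_g$, possibly with parallel edges.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the cycles of $K$ represent at most one nonzero class, then $K$ has an embedding in the sphere with the same boundary walks.
\item If $K$ is null, then every face of $K$ has exactly one boundary walk. If also $g\ge1$, then some face contains a handle.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal N$ be a regular neighborhood of $K$. If $\mathcal N$ had positive genus, it would contain two closed curves with intersection number one. Their classes would be distinct and nonzero, and would be sums of classes of cycles of $K$. Thus in (i) the genus of $\mathcal N$ is zero, and capping its boundary circles gives the required embedding.

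In (ii), every boundary circle of $\mathcal N$ has class zero, so it separates $S_g$. Since $\mathcal N$ is connected, no component of the complement has two of these circles on its boundary. The genera of the components therefore add up to $g$.
\end{proof}

The next lemma is a form of an observation of Xu and Zha, who added a star to a graph drawn in a disk~\cite[proof of Theorem~3.1]{XuZha}.

\begin{lemma}\label{lem:star}
Let $K$ be a null subgraph of a graph $G$ embedded in $S_g$, let $u\in V(K)$, and let $F$ be any set of edges of $G$ at $u$. Then $K+F$ is planar.
\end{lemma}
\begin{proof}
An edge of $F$ with an end outside $K$ is pendant in $K+F$ and may be ignored. Every other edge of $F\setminus E(K)$ lies in a face of $K$, so its ends lie on one boundary walk by Lemma~\ref{lem:null}(ii). Take the sphere embedding from Lemma~\ref{lem:null}(i). In each face, draw all the edges belonging to it from a single appearance of $u$.
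\end{proof}

\subsection{Patches}

Let $G$ be embedded in $S_g$ so that every face is a disk bounded by a cycle. A \emph{patch} is a nonempty set $\mathcal K$ of faces that induces a connected subgraph of the dual, and whose boundary cycles together form a null subgraph. We denote this subgraph by $K$. When a patch cannot be enlarged by an adjacent triangle, that triangle gives a curve to cut along.

\begin{lemma}\label{lem:patch}
Let $\mathcal K$ be a patch, and let $\Delta=xyu$ be a triangular face outside $\mathcal K$ with $xy\in E(K)$. Suppose $\mathcal K\cup\{\Delta\}$ is not a patch. Then $u\in V(K)$, and there is a nonseparating simple closed curve through $u$ that meets $G$ elsewhere only in interior points of edges of $K$.
\end{lemma}
\begin{proof}
The graph $K'=K+ux+uy$ is not null. If $u\notin V(K)$, or if one of $ux,uy$ belongs to $K$, then the cycle space of $K'$ is generated by that of $K$ and the boundary of $\Delta$, a contradiction. Hence $u\in V(K)$ and $ux,uy\notin E(K)$. One more generator is needed, namely a cycle $Z$ consisting of $ux$ and a path in $K$. The class of $Z$ must be nonzero.

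Take a path in the dual, within $\mathcal K$, from the face containing $xy$ to a face containing $u$. Let $\Gamma$ run from $u$ through $\Delta$, cross $xy$, follow this dual path, and return to $u$ through its last face. The faces are distinct, so $\Gamma$ is simple, and every edge it crosses belongs to $K$. Pushing $\Gamma$ onto the face boundaries gives $ux$ followed by a walk in $K$. Since $K$ is null, $\Gamma$ has the same class as $Z$.
\end{proof}

\subsection{Graphs whose edges meet four vertices}

\begin{lemma}\label{lem:four}
Suppose every edge of $H$ has an end in $X=\{a,b,c,u\}$, and no vertex outside $X$ has degree four. Let $Y$ be the set of vertices of degree three outside $X$. Then $H$ is planar in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No two vertices of $Y$ have the same neighborhood.
\item No three vertices of $Y$ have the same neighborhood, and $c,u$ are nonadjacent and have no common neighbor outside $X$.
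\end{enumerate}
In particular, a graph is planar if all its edges meet $\{a,b,c\}$ and at most two other vertices are adjacent to all of $a,b,c$.
\end{lemma}
\begin{proof}
For (i), draw the complete graph on $X$ in the plane and put each vertex of $Y$ in the face bounded by its neighbors. For (ii), draw each of the triangles $abc$ and $abu$ with at most one vertex of $Y$ on either side, and glue the two graphs along $ab$. In both cases, every remaining vertex of degree two can be drawn beside an edge joining its neighbors, and vertices of smaller degree can be added freely. The last statement is (ii) with $u$ a new isolated vertex.
\end{proof}

\section{A shortest nonseparating cycle}\label{sec:cycle}

In Sections~\ref{sec:cycle}--\ref{sec:two}, $G$ is a simple triangulation of $S_2$, and $C$ is a shortest nonseparating cycle of $G$. Let $k$ be its length and put $G_0=G-V(C)$. We use the minimality of $C$ through the standard three-path argument~\cite{Thomassen}. For example, $C$ has no chord, since a chord would give two shorter cycles whose classes add up to that of $C$.

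The edges between $C$ and $G_0$ are divided into the set $E_L$ of \emph{left edges} and the set $E_R$ of \emph{right edges}, according to the side on which they meet $C$. Cut $S_2$ along $C$ and cap both boundary circles. This gives a graph $G^*$ on a torus $T$, in which two copies $C_L,C_R$ of $C$ bound faces. We call these faces the \emph{left hole} and the \emph{right hole}. All other faces are triangles. Since $C$ has no chord, no face meets both $C_L$ and $C_R$.

A subgraph of $G^*$ that avoids $C_L$, or avoids $C_R$, is isomorphic to its image in $G$, and we identify the two. In particular, $G-E_R=G^*-V(C_R)$ is embedded in $T$.

Contracting the left hole gives a vertex $\ell$, and contracting the right hole gives a vertex $r$. Two right edges at a vertex $v$ of $G_0$ then form a simple closed curve through $r$ and $v$, which we call a \emph{right digon at $v$}. \emph{Left digons} are defined in the same way.

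\begin{lemma}\label{lem:short}
Suppose a vertex $v$ of $G_0$ has a noncontractible digon, or has both a left edge and a right edge. Then either $k=3$, or $k=4$ and $v$ has exactly two neighbors on $C$, which are opposite.
\end{lemma}
\begin{proof}
Let $vx,vy$ be the two edges in question. They form a cycle with each of the two $x$--$y$ paths in $C$, and we claim that both cycles are nonseparating in $S_2$. For a left and a right edge, each cycle has intersection number one with $C$. For a noncontractible digon, each cycle has intersection number one with some closed curve in $T$. This curve can be chosen to avoid both holes, so it lies in $S_2$.

If the two paths have lengths $d$ and $k-d$, minimality gives $d+2\ge k$ and $k-d+2\ge k$. Thus $k\le4$, and $d=2$ if $k=4$. Suppose $k=4$ and $v$ has a third neighbor $z$ on $C$. The nonseparating cycle $vxzyv$ is then the sum of the triangles $vxz$ and $vzy$. One of them is nonseparating, contrary to $k=4$.
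\end{proof}

We call a vertex of $G_0$ \emph{essential} if it has a noncontractible right digon. Let
\[
H_R=C_R+E_R,
\]
and let $B$ be obtained from $H_R$ by deleting the essential vertices. The cycle space of $B$ is generated by $C_R$ and cycles that contract to contractible digons. Hence $B$ is null, and the right hole is one of its faces. When $k=3$, a vertex of $G_0$ with three right edges is a \emph{tripod}.

\begin{lemma}\label{lem:tripods}
Let $k=3$, and let $w,w'$ be distinct tripods. Then both are essential, and their right digons together represent at least two nonzero classes.
\end{lemma}
\begin{proof}
If $w$ is not essential, then $C_R$ and the right edges at $w$ form a null $K_4$. By Lemma~\ref{lem:null}, this graph has four faces, each bounded by a different triangle. The only one incident with all of $C_R$ is the right hole, which does not contain $w'$. This is a contradiction, so $w$ is essential, and likewise $w'$.

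Suppose their right digons represent only one nonzero class. Lemma~\ref{lem:null}(i) then gives a sphere embedding of $C_R$ and the six right edges at $w,w'$ in which $C_R$ bounds a face. This puts $w$ and $w'$ inside one disk bounded by their three common neighbors, which is impossible.
\end{proof}

\begin{lemma}\label{lem:right}
If $k=4$, or if $k=3$ and there are at most two tripods, then $H_R$ is planar.
\end{lemma}
\begin{proof}
For $k=3$ this is the last statement of Lemma~\ref{lem:four}. Let $C_R=abcda$. By Lemma~\ref{lem:short}, every essential vertex has neighborhood $\{a,c\}$ or $\{b,d\}$ in $H_R$. Take the sphere embedding of $B$ from Lemma~\ref{lem:null}, and draw the vertices of the first kind in the right hole. If there is a vertex of the second kind, then in $T$ it lies in a face of $B$ other than the right hole. The boundary walk of this face contains $b$ and $d$, so all vertices of the second kind can be drawn in the corresponding face on the sphere.
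\end{proof}

\section{No noncontractible digon}\label{sec:none}

In this section every left digon and every right digon is contractible. We enlarge the left hole to a maximal patch that avoids the right hole. The next lemma chooses the sides so that the patch cannot be enclosed by right edges.

\begin{lemma}\label{lem:enclose}
After interchanging left and right if necessary, no right digon bounds a disk containing the left hole.
\end{lemma}
\begin{proof}
Contract both holes. If the claim fails, a right digon $\delta$ bounds a disk $D$ containing $\ell$, and a left digon $\delta'$ bounds a disk $D'$ containing $r$. By Lemma~\ref{lem:short}, no vertex has two left edges and two right edges, so $\delta$ and $\delta'$ are disjoint. As $\delta'$ contains $\ell$, it lies in the interior of $D$ and bounds a disk there. A curve on the torus bounds at most one disk, so this disk is $D'$. But $r$ lies on the boundary of $D$, a contradiction.
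\end{proof}

\begin{proposition}\label{prop:none}
If all left and right digons are contractible, then $G$ is biplanar.
\end{proposition}
\begin{proof}
Choose the sides as in Lemma~\ref{lem:enclose}. The faces of $G^*$ that meet $C_L$ form a patch. Indeed, they are connected in the dual through the left hole, and $C_L+E_L$ is null because the left digons are contractible. Every other edge of these faces bounds a triangular face together with two left edges.

Among the patches that contain these faces and no face meeting $C_R$, let $\mathcal K$ be maximal. Its graph $K$ contains $C_L$ and all left edges, and avoids $C_R$.

We first show that some face outside $\mathcal K$ has an edge in $K$ and does not meet $C_R$. Suppose not, and contract the right hole to $r$. Each face of $G^*$ outside $\mathcal K$ with an edge in $K$ is then a triangle with third vertex $r$. Consequently the only face of $K$ that does not belong to $\mathcal K$ is the one containing $r$. By Lemma~\ref{lem:null}(ii), it has a single boundary walk $x_1x_2\cdots x_mx_1$. Let $\tau_i=rx_ix_{i+1}$ be the triangle in this face along the $i$th edge of the walk.

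Form $K^+$ by adding the right edges of $\tau_1,\ldots,\tau_m$ to $K$, in their order along the walk. The first edge added is pendant. Each later edge is already present, or completes some $\tau_i$, or forms a right digon with the edge before it. Hence $K^+$ is null, and by Lemma~\ref{lem:null}(ii) it has a face $\varphi$ containing a handle.

Both sides of every edge of $K$ lie in faces of $\mathcal K$ or in triangles $\tau_i$, and these are disk faces of $K^+$. Thus the boundary walk of $\varphi$ consists of right edges. It passes through some vertex $x$ of $K$ along two right edges that are consecutive around $x$ in $K^+$. They are distinct, since $x$ is also incident with edges of $K$. So they form a right digon $\delta$, which bounds a disk $D$.

The face $\varphi$ cannot lie in $D$. The edges of $K$ at $x$ are on the other side of $\delta$ from $\varphi$, so they enter $D$, and some face of $\mathcal K$ lies in $D$. Now $\delta$ meets the closed faces of $\mathcal K$ only at $x$, and $\mathcal K$ is connected in the dual. Therefore all its faces lie in $D$, including the left hole. This contradicts our choice of sides.

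So there is a face $\Delta=xyu$ outside $\mathcal K$ that avoids $C_R$ and has $xy\in E(K)$. By maximality, Lemma~\ref{lem:patch} applies. It gives $u\in V(K)$ and a nonseparating curve $\Gamma$ in $T$ through $u$ that crosses only edges of $K$. The vertex $u$ lies in $G_0$, since every face meeting $C_L$ belongs to $\mathcal K$. If $u$ had right edges on both sides of $\Gamma$, they would form a digon crossing $\Gamma$ exactly once, and this digon would be noncontractible. We may therefore take $F$ to be the set of all edges at $u$ on a side of $\Gamma$ with no right edge.

The graph $K+F$ is planar by Lemma~\ref{lem:star}, and it avoids $C_R$. The graph $G^*-V(C_L)-E(K)-F$ is planar by Lemma~\ref{lem:cut}, and it avoids $C_L$. Both are thus subgraphs of $G$, and their union is $G$.
\end{proof}

\section{Digons in three homology classes}\label{sec:three}

In this section and the next, there is an essential vertex, so $k\le4$. By Lemma~\ref{lem:short}, an essential vertex has two or three right edges. In the second case the classes of its three right digons add up to zero. Hence the right digons at an essential vertex represent either all three nonzero classes or exactly one. If they represent exactly one, we call it the \emph{class} of the vertex.

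Here we suppose that the right digons, over all vertices, represent all three nonzero classes. Then $G-E_R$ is planar without the deletion of any more edges. We need the following more precise statement.

\begin{lemma}\label{lem:reglue}
There is a planar graph, obtained from $G-E_R$ by adding three vertices $r_1,r_2,r_3$ and edges at them, in which every essential vertex is adjacent to at least two of $r_1,r_2,r_3$.
\end{lemma}
\begin{proof}
Contract the right hole to $r$. Suppose first that the right digons at a single vertex $w$ represent all three classes. The three edges from $r$ to $w$ form a cellular embedding in $T$ with one face. Cutting along them gives a hexagon with corners $r_1,w_1,r_2,w_2,r_3,w_3$, which are copies of $r$ and $w$. Draw the hexagon and its contents in the plane. Join $w_1,w_2,w_3$ to a point outside it and contract the three joining arcs to recover $w$. The result is a plane graph containing $G-E_R$, in which $w$ is adjacent to $r_1,r_2,r_3$.

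Otherwise there are digons $\delta_1,\delta_2,\delta_3$ with distinct nonzero classes at distinct vertices $u_1,u_2,u_3$. They meet only at $r$, and every two cross there. So they cut $T$ into two triangles, each with sides $\delta_1,\delta_2,\delta_3$ and with copies of $r$ as its corners. Glue the triangles along their whole boundaries so that the two copies of $\delta_j$ are matched, and the two copies of $u_j$ are matched, for each $j$. This gives a sphere in which the six corners become three vertices $r_1,r_2,r_3$. Since $G-E_R$ meets the digons only at $u_1,u_2,u_3$, it is drawn in this sphere, and each $u_j$ is adjacent to two of $r_1,r_2,r_3$.

In either construction, any other essential vertex lies inside the hexagon or one of the triangles. Two of its right edges end at different corners, since two edges ending at the same corner form a contractible digon. It is therefore adjacent to two of $r_1,r_2,r_3$ as well.
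\end{proof}

\begin{proposition}\label{prop:three}
If the right digons represent all three nonzero classes, then $G$ is biplanar.
\end{proposition}
\begin{proof}
The graph $G-E_R$ is planar by Lemma~\ref{lem:reglue}, so we are done if $H_R$ is planar. By Lemma~\ref{lem:right}, we may assume that $k=3$ and that the number $t$ of tripods is at least three. All tripods are essential by Lemma~\ref{lem:tripods}.

Let $M$ be the set of vertices with two right edges and one left edge. In $T$, put a new vertex in the right hole and join it to the three vertices of $C_R$. With the tripods, this gives a $K_{3,t+1}$. A simple bipartite graph on the torus has at most twice as many edges as vertices, so $3(t+1)\le2(t+4)$ and $t\le5$. Now contract the left hole, and add to this bipartite graph the vertex $\ell$ and the vertices of $M$ with their three edges to $C_R$ and $\ell$. The same inequality gives
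\[
3(t+1+|M|)\le2(t+5+|M|),
\]
so $|M|\le7-t\le4$. We can therefore label $C=abca$ so that at most one vertex of $M$ has its left edge at $c$.

In the planar graph of Lemma~\ref{lem:reglue}, each tripod is nonadjacent to at most one of $r_1,r_2,r_3$. As $t\le5$, some $r_i$ is nonadjacent to at most one tripod. Let $W$ be the set of tripods adjacent to this $r_i$. Let $H_1$ be obtained from $G-E_R$ by deleting all edges at $c$ and then adding the right edges from $c$ to $W$. With $r_i$ in the role of $c$, this is a subgraph of the planar graph in the lemma.

Let $H_2$ consist of the other edges of $G$. Each has an end in $\{a,b,c\}$. A vertex of $G_0$ adjacent in $H_2$ to all of $a,b,c$ has right edges to $a$ and $b$, since the left edges at $a$ and $b$ belong to $H_1$. It is thus a tripod outside $W$, or a vertex of $M$ whose left edge is at $c$. There are at most two such vertices, so $H_2$ is planar by Lemma~\ref{lem:four}.
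\end{proof}

\section{Digons in one or two homology classes}\label{sec:two}

In this section the right digons represent one or two nonzero classes, so every essential vertex has a class. Let $\delta$ be a noncontractible right digon at a vertex $u$. It divides the edges at $u$ that are not right edges into two sets, according to the side of $\delta$ on which they leave $u$. We call these sets the \emph{fans} of $\delta$. For either fan $F$, Lemma~\ref{lem:cut} applied to $\delta$ shows that $G-E_R-F$ is planar. It therefore suffices to find a fan $F$ for which
\begin{equation}\label{eq:goal}
H_R+F\ \text{ is planar.}
\end{equation}
Here $H_R+F$ is taken as a subgraph of $G$. Thus a left edge in $F$ joins $u$ to a vertex of the cycle $C=C_R$ of $H_R$. By Lemma~\ref{lem:short}, $u$ has at most one left edge, and has none if $k=4$.

\subsection{Two essential vertices with the same class}

\begin{proposition}\label{prop:same}
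If two essential vertices have the same class, then $G$ is biplanar.
\end{proposition}
\begin{proof}
Call this class $\alpha$. By Lemma~\ref{lem:tripods}, at most one vertex of class $\alpha$ is a tripod. Let $u$ be that vertex if it exists, and otherwise any vertex of class $\alpha$. Fix a noncontractible right digon $\delta$ at $u$.

Every other vertex $u'$ of class $\alpha$ has exactly two right edges, which form a digon $\delta'$. The curves $\delta,\delta'$ meet only at $r$ and do not cross there. Their union has three boundary walks, one along $\delta$, one along $\delta'$, and one along both. The last has class zero, so it bounds a disk face $Q$ of $\delta\cup\delta'$. This face has two corners at $r$. Choose $u'$ so that $Q$ is minimal under inclusion.

For each vertex $v$ of $G_0$ inside $Q$, all right edges at $v$ end at the same corner. Otherwise $v$ would have a digon joining the two corners through $Q$. It would then have class $\alpha$ and would give a smaller disk than $u'$ does.

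Restore the right hole. The two corners of $Q$ become paths $P_1,P_2$ of $C$, possibly single vertices. Going around $C$, we traverse $P_1$, a path between the ends of the two edges of $\delta'$, then $P_2$, and finally a path between the ends of the two edges of $\delta$. The second and fourth paths have length at least one, and have length two when $k=4$. Hence
\[
|E(P_1)|+|E(P_2)|\le1\quad\text{if }k=3,\qquad\qquad |E(P_1)|=|E(P_2)|=0\quad\text{if }k=4.
\]
We may assume that $P_2$ is a single vertex. It does not lie on $P_1$, and $Q$ is bounded by the cycle $uP_1u'P_2u$. Let $F$ be the fan of $\delta$ that lies in $Q$, and let $N$ be the set of vertices of $G_0$ joined to $u$ by edges of $F$. Every vertex of $N$ other than $u'$ lies inside $Q$, so its right edges all end on $P_1$ or all end on $P_2$.

Suppose $k=4$, and write $a=P_1$ and $c=P_2$. In $H_R+F$, the set $N\cup\{u\}$ has no neighbors outside it other than $a,c$. The edges meeting this set, together with a new edge $ac$, form a graph whose edges all meet $\{a,c,u\}$. Only $u'$ can be adjacent to all three, so this graph is planar by Lemma~\ref{lem:four}. The rest of $H_R+F$, together with $ac$, is also planar. Indeed, it is obtained from the planar graph $H_R$ by deleting $N$ and replacing the path $auc$ by an edge. Gluing along $ac$ proves~\eqref{eq:goal}.

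Suppose $k=3$. We apply Lemma~\ref{lem:four}(i) with $X=V(C)\cup\{u\}$. A vertex outside $X$ of degree at least three in $H_R+F$ is a tripod, or is a vertex of $N$ with two right edges.

There is at most one tripod other than $u$. By Lemma~\ref{lem:tripods} and the choice of $u$, two of them would have distinct classes different from $\alpha$, which would give three classes. No vertex of $N$ is a tripod, so this tripod has neighborhood $V(C)$, and no vertex outside $X$ has degree four.

A vertex of $N$ with two right edges is either $u'$ or a vertex inside $Q$ adjacent to $u$ and to both ends of the edge $P_1$. There is at most one vertex of the second kind, since its three neighbors lie on the boundary of the disk $Q$. It is not adjacent to $P_2$ in $H_R+F$, whereas $u'$ is. Thus all the neighborhoods are distinct, and~\eqref{eq:goal} follows.
\end{proof}

\subsection{No two essential vertices with the same class}

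\begin{proposition}\label{prop:different}
If no two essential vertices have the same class, then $G$ is biplanar.
\end{proposition}
\begin{proof}
There are at most two essential vertices. Call one of them $u$, and call the other $v$ if it exists. Fix a noncontractible right digon at $u$, and name its fans $F,F'$ so that $F$ does not contain an edge $uv$. Let $\varphi$ be the face of $B$ in $T$ that contains $u$. It is not the right hole, and by Lemma~\ref{lem:null} it has a single boundary walk $\partial\varphi$. This walk contains the ends on $C$ of the right edges at $u$, and every neighbor of $u$ in $B-V(C)$.

Suppose first that $F$ has no left edge, or that the vertex of $C$ at which its left edge ends lies on $\partial\varphi$. In the sphere embedding of $B$, draw $u$ in the face corresponding to $\varphi$ and join it to its neighbors in $B$. The other edges of $F$ end at vertices with no right edge, and so are pendant in $H_R+F$. If $v$ exists, all its neighbors in $H_R+F$ lie on $C$, and we draw it in the right hole. This proves~\eqref{eq:goal}.

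We may now assume that $C=abca$, that $F$ contains the left edge $uc$, and that $c$ is not on $\partial\varphi$. The right edges at $u$ are $ua$ and $ub$. Since $u$ is not a tripod and there is at most one other essential vertex, Lemma~\ref{lem:tripods} shows that there is at most one tripod.

Let $N$ be the set of vertices of $B-V(C)$ that lie on $\partial\varphi$ and have at least two right edges. The walk $\partial\varphi$ uses two distinct edges at each vertex of $N$ and avoids $c$, so each vertex of $N$ is adjacent in $B$ to both $a$ and $b$. For the same reason, a vertex of $B-V(C)$ on $\partial\varphi$ that is adjacent to $c$ in $B$ must be a tripod. Moreover $|N|\le2$. Otherwise, in the sphere embedding of $B$, a new vertex in $\varphi$ joined to three vertices of $N$ would give a plane $K_{3,3}$ with $a$ and $b$.

Put $X=\{a,b,c,u\}$. Suppose $F$ has at most one edge to $N$ and no edge to a tripod. Then outside $X$ the graph $H_R+F$ has at most one vertex with neighborhood $\{a,b,u\}$, at most one with neighborhood $\{a,b,c\}$, and no other vertex of degree at least three. Lemma~\ref{lem:four}(i) gives~\eqref{eq:goal}.

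Otherwise $F$ has two edges to $N$, or has an edge to a tripod in $N$. In both cases the other fan $F'$ has at most one edge to $N$ and no edge to a tripod in $N$. It has no left edge. If $F'$ contains $uv$, then $v$ lies in $\varphi$, so its right edges are exactly $va$ and $vb$. Consequently, in $H_R+F'$, the vertices $c$ and $u$ are nonadjacent and have no common neighbor outside $X$. At most two vertices have neighborhood $\{a,b,u\}$, namely $v$ and one vertex of $N$, and at most one has neighborhood $\{a,b,c\}$. By Lemma~\ref{lem:four}(ii), the fan $F'$ satisfies~\eqref{eq:goal}.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat a simple triangulation $G$ of $S_2$. Choose $C$ as in Section~\ref{sec:cycle}. If all digons are contractible, Proposition~\ref{prop:none} applies. Otherwise, after interchanging the sides if necessary, some right digon is noncontractible. Proposition~\ref{prop:three} applies if the right digons represent three nonzero classes, and Proposition~\ref{prop:same} or~\ref{prop:different} applies if they represent one or two. Thus $G$ is biplanar. Since the nonplanar graph $K_5$ embeds in $S_2$, we have $\theta(S_2)=2$.
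\end{proof}

The next lemma plays the role of the induction step in the bound $g+1$ of Xu and Zha~\cite[Theorem~3.1]{XuZha}. We include a short proof using patches.

\begin{lemma}\label{lem:step}
For $g\ge1$, every graph embeddable in $S_g$ is the union of a planar graph and a graph embeddable in $S_{g-1}$.
\end{lemma}
\begin{proof}
We may assume the graph is a simple triangulation of $S_g$. Let $\mathcal K$ be a maximal patch. The triangulation is not null, so some face outside $\mathcal K$ has an edge in $K$. Take the vertex $u$ and the curve given by Lemma~\ref{lem:patch}, and let $F$ be the set of all edges at $u$. Then $K+F$ is planar by Lemma~\ref{lem:star}, and the remaining edges form a graph embeddable in $S_{g-1}$ by Lemma~\ref{lem:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The bound $\theta(S_g)\le g$ follows by induction from Theorem~\ref{thm:main} and Lemma~\ref{lem:step}. The graph $K_9$ embeds in $S_3$~\cite{Ringel} and is not biplanar~\cite{BHK,TutteK9}, so $\theta(S_3)=3$.
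\end{proof}

\section{Further remarks}

Gon\c{c}alves showed that every planar graph is the union of two outerplanar graphs~\cite{Goncalves}. With Theorem~\ref{thm:main}, this expresses every graph of genus two as the union of four outerplanar graphs. The previous bound was five~\cite{XuZha}.

The first orientable surface whose thickness remains undetermined is now $S_4$, for which Theorem~\ref{thm:higher} leaves the values three and four.

We have not settled the corresponding question for nonorientable surfaces. Xu and Zha announced that the projective plane and the Klein bottle have thickness two~\cite[Section~5]{XuZha}, and $K_9$ embeds in the sphere with five crosscaps~\cite{Ringel}. This leaves three and four crosscaps. Our argument does not apply to them directly. A shortest two-sided nonseparating cycle on such a surface can have a chord that divides it into two one-sided cycles, so the conclusions of Section~\ref{sec:cycle} need not hold.

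\end{document}
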